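\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\FI}{\mathbf{FI}}
\newcommand{\FS}{\mathbf{FS}}
\newcommand{\FP}{\mathbf{FP}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
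\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

\title[Representations of $G$-surjections]{The structure of representations of the category of $G$-surjections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\FS_G$ be the category of free $G$-sets with finitely many orbits and equivariant surjections. We prove a structure theorem for representations of $\FS_G^{\op}$. When $G$ is finite, we use it to determine the linear span of the Hilbert series of finitely generated representations, and exactly which poles occur in each generation degree, in any characteristic. This answers a question of Sam and Snowden: the optimal field of definition for the poles is the one generated by the Brauer character table of $G$. We give a similar description of the full wreath product characters, which is new even for the trivial group. For arbitrary $G$, we show that representations are noetherian if and only if the group algebras of all powers of $G$ are, and in that case we compute the Grothendieck group.
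\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{gmaps}, Sam and Snowden studied wreath product analogues $\FI_G$ and $\FS_G$ of the categories of finite sets with injections and with surjections. They determined exactly when representations of $\FI_G$ are noetherian. On the surjective side they took $G$ to be finite. Their principal result there is a rationality theorem for Hilbert series, and they asked for its optimal form. In this paper, we find the optimal form, and we extend the noetherian theorem on the surjective side to the largest possible class of groups. Both results come from a description of arbitrary finitely generated representations in terms of an explicit family of standard ones.

\subsection{$G$-surjections}

Let $G$ be a group and let $\bk$ be a nonzero ring. The objects of $\FS_G$ are the free left $G$-sets with finitely many orbits, and the morphisms are the equivariant surjections. Every object is isomorphic to some $[n]_G=G \times \{1,\dots,n\}$, whose automorphism group is the wreath product of $G$ with $S_n$. An {\bf $\FS_G^{\op}$-module} is a contravariant functor $M$ from $\FS_G$ to left $\bk$-modules. We put $M_n=M([n]_G)$. This is a representation of $G^n$, with $(g_1,\dots,g_n)$ acting through the automorphism $(g,i) \mapsto (gg_i,i)$. We say that $M$ is {\bf $d$-small} if it is a subquotient of a module that is finitely generated in degrees $\le d$.

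\subsection{Hilbert series} \label{ss:introhilb}

Suppose that $G$ is finite and that $\bk$ is an algebraically closed field of characteristic $p \ge 0$. Let $\cR_\bk(G)$ be the Grothendieck group of finitely generated $\bk[G]$-modules, and let $\bt=(t_i)$ be its basis of simple modules. For a finitely generated $\FS_G^{\op}$-module $M$, let $[M]_n$ be the image of the class of $M_n$ under the map $\cR_\bk(G^n)=\cR_\bk(G)^{\otimes n} \to \Sym^n \cR_\bk(G)$. The {\bf Hilbert series} of $M$ is
\[
\rH_M(\bt)=\sum_{n \ge 0} [M]_n \in \bZ[[\bt]].
\]
The theorem of \cite[\S 1.3]{gmaps} states that $\rH_M$ is a rational function whose denominator is a product of factors $1-\lambda$. Here each $\lambda$ is a linear form with coefficients in $\bZ[\zeta_N]$, and $N$ is the exponent of $G$.

Brauer characters identify linear forms in $\bt$ over $\bC$ with class functions on the $p$-regular elements of $G$. (All elements are $p$-regular if $p=0$.) Let $F$ be the field generated by the values of the irreducible Brauer characters. A {\bf marked $G$-set} is a finite $G$-set $X$ together with a $p$-regular automorphism $\sigma$. It defines a class function
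\[
\lambda_{X,\sigma}(g)=\#\{x \in X \mid gx=\sigma x\},
\]
and thus a linear form. Let $\Lambda_d$ be the finite set of forms obtained when $X$ has at most $d$ orbits, and put $\Lambda=\bigcup_d \Lambda_d$. Our main result is the following.

\begin{theorem} \label{thm:hilb}
Let $G$ be finite and let $\bk$ be algebraically closed.
\begin{enumerate}
\item[(a)] If $M$ is $d$-small then $\rH_M$ can be written uniquely as a finite sum
\begin{equation} \label{eq:partial}
\rH_M(\bt)=\sum_{\lambda \in \Lambda_d} \sum_{j \ge 0} \frac{f_{\lambda,j}(\bt)}{(1-\lambda)^{j+1}},
\end{equation}
where $f_{\lambda,j} \in F[\bt]$ is homogeneous of degree $j$.
\item[(b)] For each nonzero $\lambda \in \Lambda_d$, some module that is finitely generated in degrees $\le d$ has a Hilbert series with a pole along $\lambda=1$.
\item[(c)] The $F$-span of the Hilbert series of finitely generated modules is exactly the space of all sums of the form \eqref{eq:partial}, with $d$ arbitrary.
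\end{enumerate}
\end{theorem}

For example, if $G=\bZ/2$ and $p \ne 2$ then $\Lambda_1=\{0,\, t_+,\, t_++t_-,\, t_+-t_-\}$. In several variables, \eqref{eq:partial} says more than a restriction on denominators: it excludes the function $(1-t_+)^{-1}(1-t_+-t_-)^{-1}$, for instance. The theorem solves the problem posed in \cite[\S 1.5.1]{gmaps}:

\begin{corollary} \label{cor:field}
The field $F$ is the smallest subfield of $\ol{\bQ}$ with the following property: the Hilbert series of every finitely generated module can be written as $f/\prod_i (1-\lambda_i)$, where $f$ is a polynomial over the field and the $\lambda_i$ are linear forms over its ring of integers.
\end{corollary}

\subsection{Characters} \label{ss:introchar}

Keep the above hypotheses. The Hilbert series only records the action of $G^n$, but we can treat the whole wreath product. Let $h$ be a $p$-regular automorphism of an object $S$ of $\FS_G$. A {\bf cycle} of $h$ is an orbit of the group generated by $G$ and $h$. It has {\bf shape} $(i,c)$ if it consists of $i$ orbits of $G$ and contains a point $s$ with $h^is=gs$ for some $g$ in the conjugacy class $c$. Thus $p \nmid i$ and $c$ is $p$-regular. Take a variable $\xi_{i,c}$ for each shape, and let $\xi_h$ be the product of these variables over the cycles of $h$. Let $z_c$ be the order of the centralizer of an element of $c$. Define
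\[
\ch(M)=\sum_{(S,h)} \frac{\chi_M(h)}{\# \Aut(S,h)}\, \xi_h, \qquad
\Theta_{X,\sigma}=\exp \Big( \sum_{i,c} \frac{\lambda_{X,\sigma^i}(c)}{i z_c}\, \xi_{i,c} \Big).
\]
The first sum is over isomorphism classes, and $\chi_M(h)$ is the Brauer character of $h$ on $M(S)$.

\begin{theorem} \label{thm:char}
If $M$ is $d$-small then $\ch(M)$ is a finite sum $\sum f_{X,\sigma} \Theta_{X,\sigma}$, where the $(X,\sigma)$ are marked $G$-sets with at most $d$ orbits and the $f_{X,\sigma}$ are polynomials in the $\xi_{i,c}$. Conversely, every product of a polynomial and some $\Theta_{X,\sigma}$ is a $\bC$-linear combination of characters of finitely generated modules.
\end{theorem}

\subsection{Noetherianity and the Grothendieck group}

Now let $G$ and $\bk$ be arbitrary. We say that $\Rep_\bk(\FS_G^{\op})$ is {\bf noetherian} if submodules of finitely generated modules are finitely generated. For finite $G$ and left-noetherian $\bk$, this is proved in \cite{gmaps}. We show that the criterion found there for $\FI_G$ also governs the surjective case.

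\begin{theorem} \label{thm:noeth}
The category $\Rep_\bk(\FS_G^{\op})$ is noetherian if and only if $\bk[G^n]$ is left-noetherian for every $n \ge 0$.
\end{theorem}

By Hall's theorem \cite{hall}, the condition holds if $\bk$ is left-noetherian and $G$ is polycyclic-by-finite.

A {\bf type} is a triple $\tau=(X,Y,q)$, where $X$ is a $G$-set with finitely many orbits and a fixed base point $\ast$, $Y$ is an object of $\FS_G$, and $q \colon Y \to X$ is equivariant. Let $\Gamma_\tau$ be its automorphism group. In \S \ref{s:standard} we attach a {\bf standard module} $\Psi_\tau(W)$ to each $\bk[\Gamma_\tau]$-module $W$.

\begin{theorem} \label{thm:groth}
Suppose that $\bk[G^n]$ is left-noetherian for every $n \ge 0$. Then the functors $\Psi_\tau$ identify the Grothendieck group of finitely generated $\FS_G^{\op}$-modules with $\bigoplus_\tau \cR_\bk(\Gamma_\tau)$, where the sum is over isomorphism classes of types.
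\end{theorem}

The proofs do not use Gr\"obner bases or formal languages. The idea is to apply suitable difference operators to an element of a standard module. These isolate a single term, multiplied by a kind of discriminant. It follows that a submodule of $\Psi_\tau(W)$ agrees with some $\Psi_\tau(U)$ up to modules built from smaller types (Proposition~\ref{prop:key}), and we can argue by induction on the type.

\subsection{Relation to other work}

\begin{itemize}
\item For trivial $G$, noetherianity and the location of the poles are due to Sam and Snowden \cite{catgb}. Proudfoot \cite{proudfoot} located the poles of the dimension series for a close relative of $\FS_{\bZ/2}$. In characteristic~$0$, the poles coming from $X=G$, and the resulting lower bound on the field in Corollary~\ref{cor:field}, appear in \cite[\S\S 1.5.1, 6.4]{gmaps}.

\item The closest precursor of Theorem~\ref{thm:char} is due to Tosteson \cite[\S 1.3]{tosteson}. For trivial $G$ and $\bk=\bQ$, he introduced the $\Theta_{X,\sigma}$ as ``character exponentials,'' and expressed $\ch(M)$ as a possibly \emph{infinite} sum of monomials times these. Theorem~\ref{thm:char} shows that the sum is finite. In particular, the character of an $n$-cycle is eventually periodic in $n$. This excludes the term $\sum_{m \ge 2} m \mathbb{X}_m$ (where $\mathbb{X}_m$ counts $m$-cycles), whose occurrence is left open there. Related formulas for twisted commutative algebras are in \cite{hilbtca}.

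\item Sam, Snowden, and Tosteson \cite[\S 1.6]{witt} ask whether certain submodules over the Witt algebra must contain a nonzero submodule over a ring of symmetric polynomials, and they suggest that this would give information about $\FS^{\op}$-modules. Lemma~\ref{lem:lead} is a statement of the same kind, though it does not answer their question. Discriminants play a comparable role in the work of Nagpal and Snowden on symmetric ideals \cite{ns}.

\item We borrow two tools: a version of Pirashvili's Dold--Kan theorem \cite{pirashvili}, and a formula of Conca and Herzog \cite{ch} for products of linear ideals.
\end{itemize}

\subsection{Open problems}

Theorem~\ref{thm:hilb} does not bound the orders of the poles, and it would be interesting to do so in terms of a presentation of $M$. We work with one group at a time, while \cite[\S 6]{gmaps} also treats products of the categories $\FS_G$. We do not address the reconstruction problem of \cite[\S 1.5.2]{gmaps}.

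\subsection{Outline}

In \S \ref{s:bg} we pass from surjections to partially defined maps. In \S \ref{s:standard} we construct the standard modules. In \S \ref{s:structure} we analyze their submodules and prove Theorems~\ref{thm:noeth} and~\ref{thm:groth}. In \S \ref{s:hilb} we compute their characters and prove the remaining results. Section~\ref{s:hilb} does not depend on \S \ref{ss:groth}.

\subsection{Notation}

\begin{itemize}
\item All $G$-sets have finitely many orbits. All maps between them, subsets of them, and equivalence relations on them are compatible with $G$.
\item The letters $S$, $T$, $Y$ denote free $G$-sets, and $\rk S$ is the number of orbits of $S$.
\item $S_+=S \amalg \{\ast\}$, where $\ast$ is a fixed base point.
\item The {\bf kernel} of a map is the equivalence relation given by its fibers.
\end{itemize}

\section{Background} \label{s:bg}

\subsection{Partial maps}

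Let $\FP_G$ be the category with the same objects as $\FS_G$ in which a morphism $T \to S$ is a pointed map $T_+ \to S_+$. For either category, the {\bf principal projective} at $S$ is the module $T \mapsto \bk[\Hom(T,S)]$. A module is {\bf finitely generated} (in degrees $\le d$) if it is a quotient of a finite sum of principal projectives (at objects of rank $\le d$). The following result is due to Pirashvili \cite{pirashvili} when $G$ is trivial.

\begin{proposition} \label{prop:dk}
There is an equivalence $N \mapsto N^\circ$ from $\FP_G^{\op}$-modules to $\FS_G^{\op}$-modules, with $\Aut(S)$-equivariant isomorphisms $N(S) \cong \bigoplus_{S' \subseteq S} N^\circ(S')$. A module $N$ is finitely generated in degrees $\le d$ if and only if $N^\circ$ is.
\end{proposition}

\begin{proof}
We work in the linearized category $\bZ[\FP_G]$. For an orbit $O \subseteq S$, let $e_O$ be the endomorphism of $S$ that sends $O$ to $\ast$ and fixes everything else. The $e_O$ are commuting idempotents. Put $\epsilon_S=\prod_O (1-e_O)$.

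Let $f \colon T \to S$ be a morphism. Call $f$ partial if it sends some orbit of $T$ to $\ast$. If $f$ is partial then $f\epsilon_T=0$, and if $f$ misses an orbit of $S$ then $\epsilon_S f=0$. In the remaining case $f$ belongs to $\FS_G$, and both $\epsilon_S f-f$ and $f\epsilon_T-f$ are combinations of partial maps. It follows that the elements $\epsilon_S f \epsilon_T=f\epsilon_T$, for $f$ in $\FS_G$, form a basis of $\epsilon_S \bZ[\Hom(T,S)] \epsilon_T$, and that they compose as in $\FS_G$. Thus $\bZ[\FS_G]$ is the full subcategory on the objects $(S,\epsilon_S)$ in the idempotent completion of $\bZ[\FP_G]$.

Expanding $1=\prod_O (e_O+(1-e_O))$ gives $S \cong \bigoplus_{S' \subseteq S} (S',\epsilon_{S'})$. The two categories therefore have the same completion under finite sums and summands, and so they have the same modules. The last two assertions follow from this decomposition of $S$.
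\end{proof}

We use this equivalence to identify the two module categories. In \S\S \ref{s:standard}--\ref{s:structure}, ``module'' means ``$\FP_G^{\op}$-module.''

\subsection{Noetherian group algebras}

If $H \subseteq H'$ are groups then $\bk[H']$ is a free right $\bk[H]$-module, so $I \mapsto \bk[H']I$ is injective on left ideals of $\bk[H]$. Hence the property of having a left-noetherian group algebra passes to subgroups. It also passes to quotient groups, and from a subgroup of finite index to the whole group. From now on, unless stated otherwise, we assume:
\begin{equation} \label{eq:hyp}
\text{$\bk[G^n]$ is left-noetherian for every $n \ge 0$.}
\end{equation}

\begin{lemma} \label{lem:groups}
Let $X$ be a $G$-set.
\begin{enumerate}
\item[(a)] Equivalence relations on $X$ satisfy the ascending chain condition. In particular, each is generated by finitely many pairs, and every surjection $X \to X$ is bijective.
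\item[(b)] If $\Gamma$ is a subgroup of $\Aut(X)$ then $\bk[\Gamma]$ is left-noetherian.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A subgroup $H$ of $G$ is determined by the kernel of $\bk[G] \to \bk[G/H]$, so subgroups satisfy the ascending chain condition. Along a chain of quotients of $X$, the number of orbits is eventually constant. After that, the stabilizers of a set of orbit representatives increase, and so they are eventually constant too.

(b) If $X=\coprod_{i=1}^n G/H_i$ then $\prod_i N_G(H_i)/H_i$ has finite index in $\Aut(X)$, and it is a subquotient of $G^n$.
\end{proof}

\section{Standard modules} \label{s:standard}

\subsection{Definitions}

Let $\tau=(X,Y,q)$ be a type. Let $r=\rk Y$, and let $d(\tau)$ be the number of orbits in $X \setminus \{\ast\}$. A {\bf word} on $S$ is a pointed map $w \colon S_+ \to X$. Let $B_\tau(S)$ be the set of pairs $(w,\iota)$, where $w$ is a word on $S$ and $\iota \colon Y \to S$ is an injection with $w\iota=q$. Put $E_\tau(S)=\bk[B_\tau(S)]$. For a morphism $f \colon T \to S$ of $\FP_G$, define
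\[
f^*(w,\iota)=\sum_{\iota' \colon Y \to T,\ f\iota'=\iota} (wf,\iota').
\]
The sum is finite since $S$ is free, and this makes $E_\tau$ a module. When $Y$ is empty we write $Q_X$ for $E_\tau$. Note that $Q_{S_+}$ is the principal projective at $S$.

For $b=(w,\iota) \in B_\tau(S)$ and a word $w'$ on $S'$, put $b \cdot w'=(w \amalg w',\iota) \in B_\tau(S \amalg S')$. We regard $x \in X$ as the word $g \mapsto gx$ on $G$. Thus $b \cdot x_1 \cdots x_m$ lies in $B_\tau(S \amalg [m]_G)$, and we extend this notation multilinearly. Every morphism into $S \amalg S'$ is a disjoint union of a morphism into $S$ and one into $S'$, and the product is compatible with the resulting pullbacks. Let $\eta=(q,\id_Y) \in B_\tau(Y)$. Up to an isomorphism of the underlying free $G$-set, every basis element has the form $\eta \cdot w$.

An element of $\Gamma_\tau$ is a pair $(\alpha,\beta)$, where $\alpha$ is a pointed automorphism of $X$ and $\beta$ is an automorphism of $Y$ with $q\beta=\alpha q$. It acts on $E_\tau$ by $(w,\iota) \mapsto (\alpha w,\iota\beta^{-1})$. The pairs in which $w$ is not surjective span a submodule $E'_\tau$. The quotient $\ol{E}_\tau$ has as a basis the set $\ol{B}_\tau(S)$ of pairs with $w$ surjective, and $\Gamma_\tau$ acts freely on this set. For a left $\bk[\Gamma_\tau]$-module $W$, we define the standard module by taking coinvariants:
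\[
\Psi_\tau(W)(S)=\big(W \otimes_\bZ \bZ[\ol{B}_\tau(S)]\big)_{\Gamma_\tau}.
\]
The functor $\Psi_\tau$ is exact, since the action is free, and $\Psi_\tau(\bk[\Gamma_\tau])=\ol{E}_\tau$. Each $u \in W$ gives a map $E_\tau \to \Psi_\tau(W)$ by $b \mapsto u \otimes b$. As $u$ runs over a set of generators of $W$, the images of these maps span $\Psi_\tau(W)$.

Given a second type $\tau'=(X',Y',q')$, write $\tau'<\tau$ if either there is a non-injective pointed surjection $X \to X'$, or $X' \cong X$ as pointed $G$-sets and $\rk Y'<\rk Y$. By Lemma~\ref{lem:groups}, this is a well-founded partial order on isomorphism classes of types. Let $\cA_{<\tau}$ be the Serre subcategory generated by the $E_{\tau'}$ with $\tau'<\tau$. Its objects are the modules having a finite filtration whose pieces are subquotients of such $E_{\tau'}$.

The module $E'_\tau$ is the sum of the finitely many $E_{(X',Y,q)}$ with $q(Y) \cup \{\ast\} \subseteq X' \subsetneq X$. Each such $X'$ is a proper quotient of $X$, obtained by collapsing its complement to $\ast$. Hence $E'_\tau \in \cA_{<\tau}$.

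\subsection{Products of ideals}

Let $\rho_1,\dots,\rho_m$ be equivalence relations on $X$. Define $J_{\rho_1} \cdots J_{\rho_m} E_\tau$ to be the span of the elements
\[
b \cdot (x_1-x_1') \cdots (x_m-x_m'), \qquad (x_i,x_i') \in \rho_i,
\]
and their pullbacks under isomorphisms. This is a submodule. Indeed, if $n \ge 0$ orbits map to the orbit carrying $x-x'$, then in suitable coordinates this factor pulls back to
\begin{equation} \label{eq:telescope}
x^{\otimes n}-(x')^{\otimes n}=\sum_{i=1}^n x^{\otimes (i-1)} \otimes (x-x') \otimes (x')^{\otimes (n-i)}.
\end{equation}

\begin{lemma} \label{lem:gen}
Let $w$ be a surjective word, and suppose that $\rho_i$ is generated by a single pair $(x_i,x_i')$. Then $\eta \cdot w \cdot (x_1-x_1') \cdots (x_m-x_m')$ generates $J_{\rho_1} \cdots J_{\rho_m} E_\tau$. In particular, $E_\tau$ is generated by one element of degree $d(\tau)+r$.
\end{lemma}

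\begin{proof}
Every word has the form $wf$, so by pulling back we can replace $w$ with an arbitrary word. Using automorphisms of $[m]_G$, we can replace each $x_i-x_i'$ with any translate $g_i(x_i-x_i')$. These translates span all differences of $\rho_i$-equivalent points.
\end{proof}

\begin{lemma} \label{lem:graded}
For an equivalence relation $\rho$ on $X$, the module $J_\rho^j E_\tau/J_\rho^{j+1} E_\tau$ is a quotient of a finite sum of modules $E_{\tau'}$ with $\tau'=(X/\rho,Y',q')$ and $\rk Y'=r+j$.
\end{lemma}

\begin{proof}
Let $\pi \colon X \to X/\rho$ be the quotient map, and choose pairs $(x_1,x_1'),\dots,(x_j,x_j')$ in $\rho$. Put $Y'=Y \amalg [j]_G$. Let $q'$ be $\pi q$ on $Y$, and put $q'(g,l)=g\pi(x_l)$.

Given $(w',\iota') \in B_{\tau'}(S)$, use $\iota'$ to write $S=S_0 \amalg [j]_G$, and let $\iota=\iota' \vert_Y$. Lift $w' \vert_{S_0}$ to a word $w$ with values in $X$ such that $w\iota=q$. Set
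\[
\phi(w',\iota')=(w,\iota) \cdot (x_1-x_1') \cdots (x_j-x_j').
\]
Modulo $J_\rho^{j+1}E_\tau$, this does not depend on the lift.

To see that $\phi$ commutes with pullbacks, expand each factor using \eqref{eq:telescope}. The terms correspond to the choices of one orbit over each orbit of $[j]_G$, that is, to the lifts of $\iota' \vert_{[j]_G}$. The other orbits over the $l$th one carry $x_l$ or $x_l'$, both of which lift $\pi(x_l)$. So the terms are exactly the values of $\phi$ on the terms of $f^*(w',\iota')$.

Finally, let the chosen pairs range over a finite generating set of $\rho$. As in the previous proof, the images of the resulting maps $\phi$ span the module.
\end{proof}

We need the following fact \cite[Lemma~3.2]{ch}. If $I_1,\dots,I_m$ are ideals generated by linear forms in a polynomial ring in finitely many variables over an algebraically closed field, then
\begin{equation} \label{eq:ch}
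I_1 \cdots I_m=\bigcap_{\emptyset \ne A \subseteq \{1,\dots,m\}} \Big( \sum_{i \in A} I_i \Big)^{\# A}.
\end{equation}

\begin{lemma} \label{lem:product}
If no $\rho_i$ is the equality relation then $E_\tau/J_{\rho_1} \cdots J_{\rho_m}E_\tau$ belongs to $\cA_{<\tau}$.
\end{lemma}

\begin{proof}
For non-empty $A \subseteq \{1,\dots,m\}$, let $\rho_A$ be the relation generated by the $\rho_i$ with $i \in A$. By Lemma~\ref{lem:graded}, it suffices to show that the natural map
\[
E_\tau/J_{\rho_1} \cdots J_{\rho_m}E_\tau \to \bigoplus_A E_\tau/J_{\rho_A}^{\# A} E_\tau
\]
is injective. Evaluate on $S$, and decompose both sides according to $\iota$. Put $V=\bZ[X]$ and $n=\rk S-r$. Let $D_i \subseteq V$ be spanned by the differences of $\rho_i$-equivalent points, and put $D_A=\sum_{i \in A} D_i$. For subgroups $C_1,\dots,C_j$ of $V$, let $I(C_1,\dots,C_j) \subseteq V^{\otimes n}$ be spanned by the pure tensors that have factors from $C_1,\dots,C_j$ in $j$ distinct positions. We must show that $\bk \otimes \phi$ is injective, where
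\[
\phi \colon V^{\otimes n}/I(D_1,\dots,D_m) \to \bigoplus_A V^{\otimes n}/I(D_A,\dots,D_A),
\]
and $D_A$ is repeated $\# A$ times. This statement does not involve $G$. Passing to a direct limit over finite subsets, we may assume that $X$ is finite.

Let $K$ be an algebraically closed field. Then $V_K^{\otimes n}$ is the part of $\Sym(V_K^{\oplus n})$ of multidegree $(1,\dots,1)$. Apply \eqref{eq:ch} to the ideals generated by the images of the $D_i^{\oplus n}$, and take this multidegree. We find that $K \otimes \phi$ is injective. Hence $\phi$ is injective modulo every prime.

Each $V/D_A$ is free, so $D_A$ is a summand of $V$ and the target of $\phi$ is free. The torsion subgroup of the source is a summand killed by $\phi$, so it vanishes modulo every prime and is zero. A map of finitely generated free abelian groups that is injective modulo every prime is split injective. Thus $\bk \otimes \phi$ is injective.
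\end{proof}

\section{The structure theorem} \label{s:structure}

In this section we fix a type $\tau=(X,Y,q)$ and put $r=\rk Y$. We drop the subscript from $E_\tau$, $\Psi_\tau$, and $\Gamma_\tau$ when no confusion can result. By Lemma~\ref{lem:groups}(b), applied to $X \amalg Y$, the ring $\bk[\Gamma]$ is left-noetherian.

\subsection{Difference operators}

Let $P=((a_1,a_1'),\dots,(a_m,a_m'))$ be a list of pairs of points of $S_+$. For $I \subseteq \{1,\dots,m\}$, let $f_I \colon S \amalg [m]_G \to S$ be the morphism that is the identity on $S$ and sends $(g,l)$ to $ga_l'$ if $l \in I$, and to $ga_l$ otherwise. For any module $M$, define
\[
\partial_P=\sum_I (-1)^{\# I} f_I^* \colon M(S) \to M(S \amalg [m]_G).
\]
Concatenating lists corresponds to composing operators, and reordering a list only permutes the new orbits.

\begin{lemma} \label{lem:diff}
Let $b=(w,\iota) \in B_\tau(S)$.
\begin{enumerate}
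\item[(a)] Suppose that $w(a_l)=w(a_l')$ for all $l$. Then $\partial_P b$ is an integral combination of pairs $(wf_\emptyset,\iota')$ with $\iota'(Y) \supseteq [m]_G$. In particular, it vanishes if $m>r$.
\item[(b)] If no $a_l$ or $a_l'$ lies in $\iota(Y)$ then $\partial_P b=b \cdot \prod_l (w(a_l)-w(a_l'))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The word $wf_I$ is independent of $I$. The coefficient of $(wf_\emptyset,\iota')$ is the signed count of the $I$ with $f_I\iota'=\iota$. If $\iota'$ misses the $l$th new orbit then this condition does not depend on whether $l \in I$, and so the count is zero.

(b) In this case $\iota$ has a unique lift along each $f_I$.
\end{proof}

\subsection{Submodules of standard modules}

The kernel of a word is unchanged by $\Gamma$. Thus any $v \in \Psi(W)(S)$ is a finite sum $\sum_\rho v_\rho$, where $v_\rho$ collects the terms whose word has kernel $\rho$. Here $\rho$ runs over equivalence relations on $S_+$ with $S_+/\rho \cong X$.

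\begin{lemma} \label{lem:lead}
Let $v \in \Psi(W)(S)$, and let $P$ be a list of $r$ pairs in $\rho$ such that $\partial_P v_\rho \ne 0$. Then $\partial_P v_\rho=u \otimes b$ for some $u \in W$ and a single basis element $b$. Moreover, the submodule generated by $v$ contains $u \otimes J_{\rho_1} \cdots J_{\rho_m}E$ for some relations $\rho_1,\dots,\rho_m$ on $X$, each generated by one pair of distinct points.
\end{lemma}

We call any such $u$ a {\bf leading coefficient} of $v$.

\begin{proof}
By Lemma~\ref{lem:diff}(a), $\partial_P v_\rho$ is a sum of terms $u_i \otimes (w_i,\iota_i)$, where the $w_i$ are surjective words with a common kernel and each $\iota_i$ is a bijection $Y \to [r]_G$. Given $i$ and $j$, write $w_j=\alpha w_i$ for an automorphism $\alpha$ of $X$, and put $\beta=\iota_j^{-1}\iota_i$. Then $q\beta=w_j\iota_i=\alpha q$. So $(\alpha,\beta)$ lies in $\Gamma$, and it carries $(w_i,\iota_i)$ to $(w_j,\iota_j)$. We can therefore collect the terms into one term $u \otimes b$ with $b=(w_1,\iota_1)$. If we identify $[r]_G$ with $Y$ using $\iota_1$, then $b=\eta \cdot w$ for a surjective word $w$ on $S$ with kernel $\rho$.

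Suppose that $\rho' \ne \rho$ and $v_{\rho'} \ne 0$. Then $\rho' \not\subseteq \rho$, as otherwise there would be a non-injective surjection $X \to X$. Choose a pair in $\rho' \setminus \rho$. Let $P'=((a_l,a_l'))_l$ be the list containing this pair $r+1$ times, for each such $\rho'$. By Lemma~\ref{lem:diff}(a), the operator $\partial_{PP'}$ kills every $v_{\rho'}$. By Lemma~\ref{lem:diff}(b), we get
\[
\partial_{PP'}v=\partial_{P'}(u \otimes b)=u \otimes \Big(\eta \cdot w \cdot \prod_l (w(a_l)-w(a_l'))\Big).
\]
We have $w(a_l) \ne w(a_l')$ for all $l$, so the result follows from Lemma~\ref{lem:gen}.
\end{proof}

The next proposition is the central result of the paper.

\begin{proposition} \label{prop:key}
Let $W$ be a finitely generated $\bk[\Gamma]$-module and let $N$ be a submodule of $\Psi(W)$. There is a $\bk[\Gamma]$-submodule $U \subseteq W$ and a finitely generated submodule $N_0 \subseteq N \cap \Psi(U)$ such that $N/N_0$ and $\Psi(U)/N_0$ belong to $\cA_{<\tau}$.
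\end{proposition}

\begin{proof}
Let $U$ be generated by all leading coefficients of elements of $N$. Since $\bk[\Gamma]$ is left-noetherian, finitely many leading coefficients $u_1,\dots,u_s$ generate $U$. Lemma~\ref{lem:lead} provides submodules $E_i \subseteq E$, each of the form $J_{\rho_1} \cdots J_{\rho_m}E$, with $u_i \otimes E_i \subseteq N$. Put $N_0=\sum_i u_i \otimes E_i$. This is finitely generated by Lemma~\ref{lem:gen}. The module $\Psi(U)/N_0$ is a quotient of $\bigoplus_i E/E_i$, and so it belongs to $\cA_{<\tau}$ by Lemma~\ref{lem:product}. It remains to show that the image $\ol{N}$ of $N$ in $\Psi(W/U)$ belongs to $\cA_{<\tau}$.

Let $v \in \ol{N}(S)$. By the definition of $U$, we have $\partial_P v_\rho=0$ for every $\rho$ and every list $P$ of $r$ pairs in $\rho$. Consider the map $Q_{S_+} \to \Psi(W/U)$ that sends $\id_S$ to $v_\rho$. It kills the elements $\partial_P(\id_S)=\id_S \cdot \prod_l (a_l-a_l')$, and these generate $J_\rho^r Q_{S_+}$ by Lemma~\ref{lem:gen}. So the submodule $\langle v_\rho \rangle$ generated by $v_\rho$ is a quotient of $Q_{S_+}/J_\rho^r Q_{S_+}$. By Lemma~\ref{lem:graded}, it has a finite filtration by quotients of modules $E_{(X,Y',q')}$ with $\rk Y'<r$. Consequently, $\langle v_\rho \rangle$ belongs to $\cA_{<\tau}$, and it is generated in degrees less than $d(\tau)+r$. Note that this bound does not depend on $S$.

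Let $L$ be the sum of the $\langle v_\rho \rangle$ over all $S$, $v$, and $\rho$. Then $L$ contains $\ol{N}$ and is generated in degrees less than $d(\tau)+r$. The group $G^n$ has finitely many orbits on $B_\tau([n]_G)$, and so $\Psi(W/U)([n]_G)$ is a finitely generated $\bk[G^n]$-module. By \eqref{eq:hyp}, the same holds for $L([n]_G)$. Hence $L$ is finitely generated, and so it is a sum of finitely many of the $\langle v_\rho \rangle$. Thus $L$ and $\ol{N}$ belong to $\cA_{<\tau}$.
\end{proof}

\subsection{Noetherianity and generation}

\begin{proof}[Proof of Theorem~\ref{thm:noeth}]
Assume \eqref{eq:hyp}. We show that $E_\tau$ is noetherian by induction on $\tau$. By the inductive hypothesis, all objects of $\cA_{<\tau}$ are noetherian. Let $N$ be a submodule of $\ol{E}_\tau=\Psi(\bk[\Gamma])$. In the notation of Proposition~\ref{prop:key}, both $N_0$ and $N/N_0$ are finitely generated, and so $N$ is too. Thus $\ol{E}_\tau$ is noetherian. Since $E'_\tau \in \cA_{<\tau}$, so is $E_\tau$. The principal projectives are among the $E_\tau$, so Proposition~\ref{prop:dk} shows that $\Rep_\bk(\FS_G^{\op})$ is noetherian.

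Conversely, suppose that $\Rep_\bk(\FS_G^{\op})$ is noetherian. The regular representation of $\Aut([n]_G)$, placed in degree $n$, is a finitely generated $\FS_G^{\op}$-module. So the group algebra of the wreath product is left-noetherian, and therefore so is that of its subgroup $G^n$.
\end{proof}

\begin{proposition} \label{prop:span}
In the Grothendieck group of finitely generated modules, the class of any subquotient of $E_\tau$ is an integral combination of classes $[\Psi_{\tau'}(W)]$ with $\tau' \le \tau$ and $W$ finitely generated. In particular, the class of a $d$-small module is a combination of classes $[\Psi_{\tau'}(W)]$ with $d(\tau') \le d$.
\end{proposition}

\begin{proof}
By induction, the classes of objects of $\cA_{<\tau}$ have the required form. It therefore suffices to treat a submodule $N$ of $\ol{E}_\tau$. Proposition~\ref{prop:key} gives
\[
[N]=[\Psi(U)]+[N/N_0]-[\Psi(U)/N_0],
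\]
which proves the first statement. For the second, note that a $d$-small module has a finite filtration by subquotients of modules $Q_{S_+}$ with $\rk S \le d$, and that $\tau'<\tau$ implies $d(\tau') \le d(\tau)$.
\end{proof}

\subsection{The Grothendieck group} \label{ss:groth}

We now show that there are no further relations between the classes of standard modules.

\begin{lemma} \label{lem:nonzero}
If $W \ne 0$ then $\Psi_\tau(W)$ does not belong to the Serre subcategory generated by the $E_{\tau'}$ with $\tau' \not\ge \tau$.
\end{lemma}

\begin{proof}
Choose a surjective word $w \colon S_+ \to X$ and a map $\ell \colon Y \to S_+$ with $w\ell=q$. Put $T=Y \amalg S$, and write $b=\eta \cdot w=(\ol{w},\iota_0)$. For $Z \subseteq Y$, let $f_Z$ be the endomorphism of $T$ that equals $\ell$ on $Z$ and is the identity elsewhere. Extending it by the identity of $T'$, we get an operator $\theta=\sum_Z (-1)^{\rk Z} f_Z^*$ on $M(T \amalg T')$, for any $M$ and $T'$.

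A {\bf test operator} is a finite composite of copies of $\theta$ and of operators $\partial_{(a,a')}$, where $a,a' \in T_+$ and $\ol{w}(a) \ne \ol{w}(a')$. Call $M$ {\bf null} if each element of each $M(T \amalg T')$ is killed by some test operator. Null modules form a Serre subcategory. We show that it contains the $E_{\tau'}$ in question but not $\Psi_\tau(W)$.

Let $\tau'=(X',Y',q') \not\ge \tau$, and take an element of $E_{\tau'}(T \amalg T')$. By Lemma~\ref{lem:diff}(a), we can use the permitted operators $\partial$ to kill every term $(w',\iota')$ for which the kernel of $w' \vert_{T_+}$ is not contained in that of $\ol{w}$. These operators do not change $w' \vert_{T_+}$. For a remaining term, there are pointed surjections $X' \to w'(T_+) \to X$, where the first collapses the complement of $w'(T_+)$. Since $\tau' \not> \tau$, both are bijective and $\rk Y' \le r$. Thus $w' \vert_{T_+}=\alpha \ol{w}$ for an isomorphism $\alpha \colon X \to X'$, and so $w'f_Z=w'$ for all $Z$. The signed count in the proof of Lemma~\ref{lem:diff}(a) now shows that $\theta(w',\iota')$ involves only pairs $(w',\iota'')$ with $\iota''(Y') \supseteq Y$. Such an $\iota''$ would be a bijection $Y' \to Y$ with $q'=\alpha q \iota''$, giving $\tau' \cong \tau$. Hence $\theta$ kills all remaining terms, and $E_{\tau'}$ is null.

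Next, call $(w',\iota') \in B_\tau(T \amalg T')$ {\bf displaced} if $w' \vert_{T_+}=\ol{w}$, $\iota' \ne \iota_0$, and for each $y \in Y$ either $\iota'(y)=y$ or $\iota'(y) \in T'$. Consider a basis element $(w',\iota')$ that is displaced or has the form $b \cdot w''$. The operator $f_Z^*$ fixes it if $Z \cap \iota'(Y)=\emptyset$, and kills it otherwise. So $\theta$ fixes $b \cdot w''$ and kills displaced elements. The operator $\partial_{(a,a')}$ preserves the span of the displaced elements, and modulo this span it multiplies $b \cdot w''$ by $\ol{w}(a)-\ol{w}(a')$. Therefore a test operator sends $u \otimes b$ to
\[
u \otimes \big(b \cdot (x_1-x_1') \cdots (x_m-x_m')\big)+(\text{displaced terms}),
\]
with $x_i \ne x_i'$ for all $i$. The basis element $b \cdot x_1 \cdots x_m$ occurs here with coefficient $u$, and no other term lies in its $\Gamma$-orbit. So the result is nonzero whenever $u \ne 0$, and $\Psi_\tau(W)$ is not null.
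\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groth}]
Extend the order on isomorphism classes of types to a well-order $\prec$. Let $\cB$ be the Serre subcategory generated by the $E_{\tau'}$ with $\tau' \prec \tau$, and let $\cB'$ be generated by $\cB$ and $E_\tau$. Then $\cB$ contains $\cA_{<\tau}$. Let $\ol{\Psi}$ be the functor from finitely generated $\bk[\Gamma]$-modules to $\cB'/\cB$ induced by $\Psi$.

This functor is exact, and it kills no nonzero object by Lemma~\ref{lem:nonzero}. So it is faithful and reflects isomorphisms. By Proposition~\ref{prop:key}, every subobject of $\ol{\Psi}(W)$ has the form $\ol{\Psi}(U)$ with $U \subseteq W$. In particular, the graph of a morphism $\ol{\Psi}(W) \to \ol{\Psi}(W')$ comes from a submodule of $W \oplus W'$ that projects isomorphically to $W$. Hence $\ol{\Psi}$ is full.

Thus $\ol{\Psi}$ is an equivalence onto a full subcategory that is closed under subobjects, quotients, and finite sums. Every object of $\cB'/\cB$ has a finite filtration with pieces in this subcategory. Quillen's d\'evissage theorem \cite[\S 5, Theorem~4]{quillen} says that under these conditions $\ol{\Psi}$ induces an isomorphism on every $\rK_i$. In the localization sequence \cite[\S 5, Theorem~5]{quillen}
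\[
\rK_1(\cB') \to \rK_1(\cB'/\cB) \to \rK_0(\cB) \to \rK_0(\cB') \to \rK_0(\cB'/\cB) \to 0,
\]
the functor $\Psi$ therefore splits both maps $\rK_i(\cB') \to \rK_i(\cB'/\cB)$. It follows that $\rK_0(\cB')=\rK_0(\cB) \oplus \cR_\bk(\Gamma_\tau)$. Since $\rK_0$ commutes with directed unions, the theorem follows by transfinite induction.
\end{proof}

\section{Characters and Hilbert series} \label{s:hilb}

In this section, $G$ is finite and $\bk$ is an algebraically closed field of characteristic $p \ge 0$. For Brauer characters, see \cite[\S 18]{serre}. We write $\tilde{\zeta} \in \bC$ for the chosen lift of a root of unity $\zeta \in \bk$.

\subsection{Characters of standard modules}

We define $\ch(N)$ for an $\FP_G^{\op}$-module $N$ by the formula in \S \ref{ss:introchar}. Write $\pt$ for the marked $G$-set with one point. Proposition~\ref{prop:dk} gives $\chi_N(h)=\sum_{S'} \chi_{N^\circ}(h \vert_{S'})$, where $S'$ runs over the $h$-stable subsets of $S$. Thus
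\begin{equation} \label{eq:dkchar}
\ch(N)=\ch(N^\circ) \cdot \Theta_{\pt}.
\end{equation}

\begin{lemma} \label{lem:count}
Let $\tau=(Z_+,Y,q)$ be a type, and let $\gamma=(\alpha,\beta) \in \Gamma_\tau$ be $p$-regular. Then
\[
\sum_{(S,h)} \frac{\#\{b \in B_\tau(S) \mid h^*b=\gamma b\}}{\# \Aut(S,h)}\, \xi_h=\xi_\beta \cdot \Theta_{Z,\alpha} \cdot \Theta_{\pt}.
\]
\end{lemma}

\begin{proof}
For $b=(w,\iota)$, the condition $h^*b=\gamma b$ says that $h\iota=\iota\beta$ and $wh=\alpha w$. The word $w$ is prescribed on $\iota(Y)$, where the second equation is automatic. So we are counting embeddings $\iota$ of $(Y,\beta)$ into $(S,h)$, together with a map from the complement $(S',h')$ to $Z_+$ that intertwines $h'$ and $\alpha$.

If $(S,h) \cong (Y,\beta) \amalg (S',h')$ then there are $\# \Aut(S,h)/\# \Aut(S',h')$ embeddings. If $h'$ has $m_{i,c}$ cycles of shape $(i,c)$ then $\# \Aut(S',h')=\prod (iz_c)^{m_{i,c}} m_{i,c}!$. An intertwining map on a cycle with $h^is=gs$ is given by the image $x$ of $s$, subject only to $\alpha^ix=gx$. There are $\lambda_{Z,\alpha^i}(g)+1$ choices for $x$. Summing over the $m_{i,c}$ gives the result.
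\end{proof}

\begin{proposition} \label{prop:stdchar}
Let $\tau=(X,Y,q)$ be a type and let $W$ be a finite-dimensional $\bk[\Gamma_\tau]$-module with Brauer character $\chi_W$. Then
\[
\ch(\Psi_\tau(W)^\circ)=\frac{1}{\# \Gamma_\tau} \sum_{\gamma=(\alpha,\beta)} \chi_W(\gamma^{-1})\, \xi_\beta \sum_Z (-1)^{o(Z)}\, \Theta_{Z,\alpha}.
\]
Here $\gamma$ runs over the $p$-regular elements of $\Gamma_\tau$, and $Z$ runs over the $\alpha$-stable subsets of $X \setminus \{\ast\}$ with $q(Y) \subseteq Z_+$. The integer $o(Z)$ is the number of orbits on $X \setminus Z_+$ of the group generated by $G$ and $\alpha$.
\end{proposition}

\begin{proof}
The space $\Psi_\tau(W)(S)$ is a sum of copies of $W$, one for each orbit of $\Gamma_\tau$ on $\ol{B}_\tau(S)$. A $p$-regular automorphism $h$ permutes these summands, and those that it moves contribute zero to its Brauer character. If it fixes the summand of $b$, then $h^*b=\gamma b$ for a unique $\gamma$. This $\gamma$ is $p$-regular, because the action is free and commutes with $h^*$. Since $u \otimes \gamma b=\gamma^{-1}u \otimes b$, the summand contributes $\chi_W(\gamma^{-1})$. Hence
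\[
\chi_{\Psi_\tau(W)}(h)=\frac{1}{\# \Gamma_\tau} \sum_\gamma \chi_W(\gamma^{-1}) \cdot \#\{b \in \ol{B}_\tau(S) \mid h^*b=\gamma b\}.
\]
If $b=(w,\iota) \in B_\tau(S)$ satisfies $h^*b=\gamma b$ then the image of $w$ is one of the sets $Z_+$ in the statement. Impose surjectivity of $w$ by inclusion--exclusion, apply Lemma~\ref{lem:count} to each type $(Z_+,Y,q)$, and use \eqref{eq:dkchar}.
\end{proof}

\begin{lemma} \label{lem:realize}
Let $(Z,\sigma)$ be a marked $G$-set with $d$ orbits, and let $\beta$ be a $p$-regular automorphism of $Y$. Then $\xi_\beta \Theta_{Z,\sigma}$ is a $\bC$-linear combination of characters of $\FS_G^{\op}$-modules that are finitely generated in degrees $\le d+\rk Y$.
\end{lemma}

\begin{proof}
Take $\tau=(Z_+,Y,q)$ with $q$ the constant map to $\ast$, and let $\gamma=(\sigma,\beta) \in \Gamma_\tau$. As $\gamma$ is $p$-regular, $E_\tau$ is the direct sum of its $\gamma$-eigenspaces $E_\zeta$. These are modules, and they are finitely generated in degrees $\le d+\rk Y$ by Lemma~\ref{lem:gen}. The sum $\sum_\zeta \tilde{\zeta}^{-1} \chi_{E_\zeta}(h)$ is the Brauer character of the $p$-regular permutation $\gamma^{-1}h^*$ of $B_\tau(S)$, which is its number of fixed points. So Lemma~\ref{lem:count} and \eqref{eq:dkchar} give $\sum_\zeta \tilde{\zeta}^{-1} \ch(E_\zeta^\circ)=\xi_\beta \Theta_{Z,\sigma}$.
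\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Characters are additive in short exact sequences, so the first statement follows from Propositions~\ref{prop:span} and~\ref{prop:stdchar}. Every monomial has the form $\xi_\beta$, so the second follows from Lemma~\ref{lem:realize}.
\end{proof}

\subsection{Hilbert series}

For a $p$-regular class $c$, let $\delta_c$ be its indicator function, regarded as a linear form in $\bt$. The coefficients of the $\delta_c$ are the entries of the inverse of the Brauer character table. In particular, they generate the field $F$.

\begin{lemma} \label{lem:integral}
The coefficients of $\lambda_{X,\sigma}$ belong to the ring of integers of $F$.
\end{lemma}

\begin{proof}
The form $\lambda_{X,\sigma}$ is an integral combination of the $\delta_c$, so its coefficients lie in $F$. Its value at $g$ is the Brauer character of $\sigma^{-1}g$ on $\bk[X]$. Thus $\lambda_{X,\sigma}=\sum_\zeta \tilde{\zeta}^{-1} [\bk[X]_\zeta]$, where $\bk[X]_\zeta$ is the $\zeta$-eigenspace of $\sigma$. So the coefficients are algebraic integers.
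\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hilb}]
Substitute $\xi_{1,c}=z_c\delta_c$, and $\xi_{i,c}=0$ for $i>1$. This maps the polynomial ring in the $\xi_{i,c}$ onto $\bC[\bt]$, and takes $\Theta_{X,\sigma}$ to $\exp(\lambda_{X,\sigma})$. We have
\[
[M]_n=\sum_{c_1,\dots,c_n} \chi_M(c_1,\dots,c_n)\, \delta_{c_1} \cdots \delta_{c_n},
\]
so the substitution takes $\ch(M)$ to $\sum_n [M]_n/n!$. Now multiply the degree $n$ part of each series by $n!$. This produces $\rH_M$, and for $f$ homogeneous of degree $j$ it takes $f e^\lambda$ to
\[
\sum_{m \ge 0} \frac{(j+m)!}{m!} f \lambda^m=\frac{j!\, f}{(1-\lambda)^{j+1}}.
\]

(a) Theorem~\ref{thm:char} now gives an expression \eqref{eq:partial} with $f_{\lambda,j} \in \bC[\bt]$. We claim that it is unique. Suppose that such a sum vanishes. Let $\lambda \ne 0$, and suppose that $j$ is maximal with $f_{\lambda,j} \ne 0$. The polynomials $1-\lambda$ are pairwise coprime, so $1-\lambda$ divides $f_{\lambda,j}$. This is impossible, as $f_{\lambda,j}$ is homogeneous. So only terms with $\lambda=0$ remain, and they vanish because they have distinct degrees. This proves the claim. An automorphism of $\bC$ over $F$ fixes $\rH_M$, and it fixes each $\lambda$ by Lemma~\ref{lem:integral}. By uniqueness it fixes each $f_{\lambda,j}$, and so $f_{\lambda,j} \in F[\bt]$.

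(b) By Lemma~\ref{lem:realize} with $Y$ empty, $1/(1-\lambda)$ is a linear combination of Hilbert series of modules that are finitely generated in degrees $\le d$. At least one of these series has a pole along $\lambda=1$.

(c) Both spaces are $F$-subspaces of $F[[\bt]]$, and the first is contained in the second by (a). They have the same $\bC$-span by the second part of Theorem~\ref{thm:char}. Since $\bC \otimes_F F[[\bt]] \to \bC[[\bt]]$ is injective, they are equal.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:field}]
The field $F$ has the stated property by Theorem~\ref{thm:hilb}(a) and Lemma~\ref{lem:integral}. Suppose that $F'$ has it too. By Theorem~\ref{thm:hilb}(b), every form in $\Lambda_1$ has coefficients in $F'$. Take $X=G$, and let $\sigma$ be right multiplication by an element of a $p$-regular class $c$. Then $\lambda_{X,\sigma}=z_c\delta_c$. The coefficients of these forms generate $F$, and so $F \subseteq F'$.
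\end{proof}

\end{document}
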